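\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\z{{\bf z}}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Regularity of anisotropic inverse mean curvature flow]{Anisotropic (and crystalline) inverse mean curvature flow is almost Lipschitz, but not Lipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak anisotropic inverse mean curvature flow for an arbitrary norm on $\R^N$, with no smoothness or ellipticity assumption. The flow can start from a compact set $K$ exactly when $\mathcal H^{N-1}(K)>0$. Outside $K$, the solution belongs to $W^{1,q}_{\rm loc}$ for every finite $q$ and has modulus of continuity $s\log^2(1/s)$, with constants depending only on $N$. For Lipschitz initial domains, where the solution was known only to be a $BV$ function without jumps, it follows that Moser's $p$-capacitary approximation converges locally uniformly. The exponent $q=\infty$ cannot be reached: in every dimension $N\ge3$ we construct a flow with cylindrical Wulff shape which, at a point away from the initial set, has modulus of continuity no better than $s\log(1/s)$. Thus the interior gradient estimate of Huisken and Ilmanen does not extend to all norms.
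\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{The weak flow and its gradient estimate}

Let $N\ge2$ and let $F$ be a norm on $\R^N$, with dual norm $F^\circ$ and Wulff shapes $\W_r(x)=\{F^\circ(\cdot-x)<r\}$. The level sets of a function $v$ move by anisotropic inverse mean curvature flow (A-IMCF) when
\begin{equation}\label{flow}
\divi\big(\partial F(Dv)\big)=F(Dv).
\end{equation}
In the Euclidean case, weak solutions were introduced by Huisken and Ilmanen \cite{HI}. Moser \cite{Mo} recovered them as limits, for $p\searrow1$, of $v_p=(1-p)\log u_p$, where $u_p$ is the $p$-capacitary potential of the initial set.

A basic tool of the theory is the interior gradient estimate
\begin{equation}\label{grad}
F(\nabla v)\le \frac{C}{\rho}\quad\text{in }\W_\rho(x_0),\quad\text{if $\W_{4\rho}(x_0)$ misses the initial set.}
\end{equation}
For the Euclidean norm it goes back to \cite{HI,KN}, and Chen and Lien \cite{CL} recently extended it to all locally bounded $BV$ solutions. For smooth uniformly elliptic norms, solutions were constructed by Della Pietra, Gavitone and Xia \cite{DGX}, and \eqref{grad} was proved by Gao, Wei and Zhou \cite{GWZ}. The constant in \cite{GWZ} depends on a bound for the third derivatives of $F^2$ in terms of its Hessian, so it gives no information on non-smooth norms.

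For a general norm, the strongest result we know of is due to Cabezas-Rivas, Moll and Solera \cite{CMS}. Given a bounded Lipschitz domain $\Omega$, they prove that \eqref{flow} has a unique weak solution in $BV_{\rm loc}\cap L^\infty_{\rm loc}$ which vanishes on $\partial\Omega$ and tends to $\infty$. Its approximate discontinuity set is $\mathcal H^{N-1}$-null, and it is the limit of the $v_p$ in $L^q_{\rm loc}$ for $q<\frac N{N-1}$. They obtain continuity only if a Wulff shape of fixed size can roll inside $\Omega$. In general, both points of discontinuity and a Cantor part of $Dv$ remained possible.

\subsection{Existence and regularity for arbitrary norms and initial sets}

For a non-empty compact set $K$, write $K^e=\R^N\setminus K$. A \emph{proper solution outside $K$} is a non-negative weak solution of \eqref{flow} in $K^e$ (Definition \ref{def-sol}) which tends to $\infty$ at infinity.

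\begin{theorem}[Existence and regularity]\label{main}
Let $F$ be any norm on $\R^N$. A proper solution outside $K$ exists if and only if $\mathcal H^{N-1}(K)>0$. In that case there is a least one, $v_K$, and the following hold with $C=C(N)$.
\begin{enumerate}
\item[(a)] $v_K\in W^{1,q}_{\rm loc}(K^e)$ for every $1\le q<\infty$. If $\W_{4\rho}(x_0)\subset K^e$, then
\begin{equation}\label{Lq}
\bigg(\fint_{\W_\rho(x_0)}F^q(\nabla v_K)\bigg)^{1/q}\le\frac{Cq^2}{\rho}.
\end{equation}
\item[(b)] $v_K$ is continuous in $K^e$. If $\W_{4\rho}(x_0)\subset K^e$, $x,y\in\W_\rho(x_0)$ and $s=F^\circ(x-y)$, then
\begin{equation}\label{mod}
|v_K(x)-v_K(y)|\le C\,\frac s\rho\,\log^2\frac{4\rho}s .
\end{equation}
\item[(c)] If $K=\overline\Omega$, with $\Omega$ open and Lipschitz, then $v_K$ is the solution of \cite{CMS}, and $v_p\to v_K$ locally uniformly in $K^e$ as $p\searrow1$.
\end{enumerate}
\end{theorem}

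In particular, the solution of \cite{CMS} has no discontinuities and no Cantor part, and it is locally H\"older continuous with every exponent less than $1$. No rolling condition is needed. The main point of the theorem is the estimate \eqref{Lq}. For the isotropic flow, a class of rough initial sets of finite perimeter has been treated by Fogagnolo, Gatti and Pluda \cite{FGP}, even for continuous metrics.

\subsection{Failure of the Lipschitz bound}

Since the constant in \eqref{Lq} does not depend on $F$, one might expect \eqref{grad} to hold for all norms. This is false.

\begin{theorem}[A non-Lipschitz flow]\label{counter}
Let $N\ge3$ and $F(\xi)=|\xi'|+|\xi''|$, where $\xi=(\xi',\xi'')\in\R^2\times\R^{N-2}$. There are a compact set $K$ with non-empty interior and a point $x_*\in K^e$ such that
\[
\limsup_{x,y\to x_*}\frac{|v_K(x)-v_K(y)|}{|x-y|\log(1/|x-y|)}>0 .
\]
Moreover, for this norm, \eqref{grad} does not hold with any constant independent of the initial set, even among smooth initial sets.
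\end{theorem}

Hence the range $q<\infty$ in Theorem \ref{main} is optimal for $N\geq3$, and $q^2$ in \eqref{Lq} cannot be replaced by any $o(q)$. The best power of the logarithm in \eqref{mod} lies between $1$ and $2$; we do not determine it. We also do not decide whether $v_K$ is always locally Lipschitz when $N=2$, when the Wulff shape is a polytope, or when $K$ is the closure of a Lipschitz domain.

\subsection{Ideas of the proofs}

The known proofs of \eqref{grad} differentiate the equation, which is not possible here. Instead we follow along the flow the \emph{excess} $\E_\lambda(E)$, the largest amount by which the perimeter of $E$ can be reduced when removing volume costs $\lambda$ per unit. The minimization problems behind it are those used by Barozzi, Gonzalez and Tamanini \cite{BGT} to define the variational mean curvature of a set. We compare the flow with the motion that adds Wulff shapes at speed $1/\lambda$. The latter increases the excess in a controlled way, and the comparison produces the dissipation term $(F(\nabla v)-\lambda)_+^2$. Integrating in $\lambda$ gives \eqref{Lq}.

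For Theorem \ref{counter}, observe that the vector field associated with a function of $x'$ alone has a free $x''$-component. This component acts as an arbitrary bounded forcing term in the planar flow. Such a term can make the curvature blow up logarithmically, just as a bounded Laplacian does not give bounded second derivatives. We then produce the forcing from an initial set made of many small Wulff shapes, in the spirit of the homogenization results of \cite{CM,CDLP}.

\subsection{Structure of the paper}

Section \ref{sec-back} recalls what we use from \cite{CMS}, and Section \ref{sec-comp} contains the definition of solutions and a comparison principle. The excess is studied in Section \ref{sec-excess}, and the main estimate is proved in Section \ref{sec-est}. Theorems \ref{main} and \ref{counter} are proved in Sections \ref{sec-exist} and \ref{sec-ex}, respectively.

\section{Background material: anisotropies, pairings and known results}\label{sec-back}

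\subsection{Anisotropic perimeters}

A linear change of variables turns \eqref{flow} into the same equation for another norm. By John's theorem we may therefore assume $|\xi|\le F(\xi)\le\sqrt N|\xi|$. We write $\W_r=\W_r(0)$.

A \emph{weight} is a smooth positive function $\eta$ which is constant outside a compact set. We put
\[
|A|_\eta=\int_A\eta,\qquad P_\eta(A)=\int\eta\,dF(D\chi_A).
\]
For $\eta=1$ we write $P(A)$, and $P(A;\cdot)$ is the measure $F(D\chi_A)$. The perimeter $P_\eta$ is lower semicontinuous, satisfies the coarea formula, and is submodular:
$P_\eta(A\cup B)+P_\eta(A\cap B)\le P_\eta(A)+P_\eta(B)$. We refer to \cite{AFP} for $BV$ functions.

\subsection{Pairings}

Let $\z$ be a vector field with $F^\circ(\z)\le1$ whose divergence is a Radon measure, and let $u\in BV_{\rm loc}\cap L^\infty_{\rm loc}$ have precise representative $u^*$. Anzellotti's pairing $(\z,Du)$, and the normal trace $[\z,\nu]$ on a Lipschitz boundary, satisfy
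\begin{equation}\label{pair}
\divi(u\z)=u^*\divi\z+(\z,Du),\quad |(\z,Du)|\le F(Du),\quad |[\z,\nu]|\le F(\nu);
\end{equation}
see \cite[Section 2]{CMS}. We write $u\in DBV_{\rm loc}$ if $Du$ has no jump part, and then identify $u$ with $u^*$. For such $u$ and non-decreasing Lipschitz $f$, \cite[Lemma 3.4]{CMS} gives
\begin{equation}\label{chain}
Df(u)=f'(u)Du,\qquad(\z,Df(u))=f'(u)(\z,Du).
\end{equation}

\subsection{The flow from a Lipschitz set}

We use the following results of \cite[Theorems 1.1, 1.4 and 5.1, and Section 4]{CMS}. Connectedness of $\Omega$ plays no role in them.

\begin{theorem}[\cite{CMS}]\label{known}
Let $\Omega$ be a bounded open set with Lipschitz boundary, and let $\Omega^e=\R^N\setminus\overline\Omega$.
\begin{enumerate}
\item[(a)] There is a unique proper solution $v$ outside $\overline\Omega$ with zero trace on $\partial\Omega$. If $\W_{r_1}(y)\subset\Omega\subset\W_{r_2}(y)$, then
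\[
(N-1)\log\frac{F^\circ(x-y)}{r_2}\le v(x)\le(N-1)\log\frac{F^\circ(x-y)}{r_1}\quad\text{in }\Omega^e .
\]
\item[(b)] For $1<p<N$, the function $v_p\geq0$ satisfies these bounds with $N-p$ in place of $N-1$. It solves $\divi(F^{p-1}(\nabla v_p)\z_p)=F^p(\nabla v_p)$ weakly, for some $\z_p\in\partial F(\nabla v_p)$. As $p\searrow1$, $v_p\to v$ in $L^1_{\rm loc}(\Omega^e)$.
\item[(c)] Suppose that, for some $r>0$, each point of $\partial\Omega$ lies on the boundary of a translate of $\W_r$ contained in $\overline\Omega$. Then $\osc_{\W_\rho(x_0)}v\le C(N)$ whenever $\W_{2\rho}(x_0)\subset\Omega^e$.
\end{enumerate}
\end{theorem}

The whole family converges in (b) because the proof in \cite{CMS} extracts a convergent subsequence from any sequence $p_k\searrow1$, and the limit is unique.

\section{Definition of solutions and comparison}\label{sec-comp}

\subsection{Solutions with a source}

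The source term below is needed only in Section \ref{sec-ex}.

\begin{definition}\label{def-sol}
Let $U$ be open and $g\in L^1_{\rm loc}(U)$. A non-negative function $v\in DBV_{\rm loc}(U)\cap L^\infty_{\rm loc}(U)$ is a \emph{solution with source $g$} if there is a vector field $\z$ with $F^\circ(\z)\le1$ such that
\[
(\z,Dv)=F(Dv),\qquad\divi\z=F(Dv)+e^vg\qquad\text{as measures in }U .
\]
If $g=0$, we call $v$ a \emph{weak solution} of \eqref{flow}.
\end{definition}

For $g=0$ this is the notion of \cite{CMS}, and the absence of jumps is then automatic \cite[Lemma 3.3]{CMS}. For example, $(N-1)\log(F^\circ/r)$ is a weak solution outside $\overline{\W}_r$, with $\z=x/F^\circ(x)$.

\subsection{A local comparison principle}

The next proof adapts the uniqueness arguments of \cite[Theorem 2.2]{HI} and \cite[Theorem 3.6]{CMS}.

\begin{lemma}\label{comp}
Let $v_1,v_2$ be solutions in $U$ with sources $g_1,g_2$. Let $T>0$ and $u=\min\{v_2,T\}$. Assume that $g_2\ge\max\{g_1,0\}$ a.e.\ on $\{u>v_1\}$, and that for every $l>0$ the set $\{u>v_1+l\}$ is contained, up to a null set, in a compact subset of $U$. Then $u\le v_1$ a.e.
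\end{lemma}

\begin{proof}
Suppose that $m=\esssup(u-v_1)>0$. Choose $\theta>1$ with $(\theta-1)T\le m/2$, so that $m'=\esssup(u-\theta v_1)\ge m/2$. Fix $0<\eps<\min\{m/4,\sqrt\theta-1\}$ and set
\[
w=(u-\theta v_1-m'+\eps)_+ .
\]
Then $0\le w\le\eps$ and $w\not\equiv0$. Also $u>v_1+\eps$ on $\{w>0\}$, so $w$ has compact support in $U$. Let $\mu_1=F(Dv_1)$ and $\mu_2=F(Du)\le F(Dv_2)$. By \eqref{pair} and \eqref{chain},
\[
(\z_1,Dw)\le\mu_2-\theta\mu_1\le(\z_2,Dw)\quad\text{on }\{w>0\}.
\]
Put $c=\theta^{-1/2}$ and $a=w+cw^2/2$. Testing the first equation with $a$ and the second with $w$ gives
\begin{align*}
\int a\,d\mu_1+\int ae^{v_1}g_1&\ge\int_{\{w>0\}}(1+cw)\,d(\theta\mu_1-\mu_2),\\
\int w\,d\mu_2+\int we^{v_2}g_2&\le\int_{\{w>0\}}d(\theta\mu_1-\mu_2).
\end{align*}
We subtract and use $a\le(1+\eps)w\le e^\eps w$ to obtain
\[
(\sqrt\theta-1-\eps)\int w\,d\mu_1+(1-c)\int w\,d\mu_2\le\int\big(ae^{v_1}g_1-we^{v_2}g_2\big)\le0 .
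\]
Thus $w\mu_1=w\mu_2=0$, whence $D(w^2)=0$. As $w$ has compact support, $w\equiv0$, a contradiction.
\end{proof}

\subsection{Regular initial sets}

We call a non-empty bounded open set $\Omega$ \emph{regular} if it has Lipschitz boundary and is a union of translates of some $\W_r$. Such a set satisfies the hypothesis of Theorem \ref{known}(c). We extend its solution by $0$ on $\overline\Omega$.

\begin{lemma}\label{lip}
If $\Omega$ is regular, then $v$ is Lipschitz on $\R^N$, with $F(\nabla v)\le\Lambda:=(N-1)/r$.
\end{lemma}

\begin{proof}
Let $d$ be the $F^\circ$-distance to $\Omega$. Theorem \ref{known}(a) gives $v\le(N-1)\log(1+d/r)\le\Lambda d$. For $y\in\R^N$, put $v_1=v+\Lambda F^\circ(y)$ and $v_2=v(\cdot+y)$. Then $v_2-v_1\le\Lambda\min\{d,d(\cdot+y)\}$ a.e. So $v_2\le v_1$ outside $U=\Omega^e\cap(\Omega^e-y)$, and Lemma \ref{comp} applies in $U$ for every $T$. Hence $v_2\le v_1$ a.e.\ in $\R^N$.
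\end{proof}

The Lipschitz constant $\Lambda$ will only be used qualitatively.

\section{Sets with variational curvature bounded from above}\label{sec-excess}

In this section, sets are bounded, have finite perimeter, and are identified up to null sets. We fix a weight $\eta$ and put
\[
\beta=F(\nabla\log\eta),\qquad\kappa=\sup_{y\in\W_1}F\big((D^2\log\eta)\,y\big).
\]

\subsection{Unions and parallel sets}

For a bounded measurable $g\ge0$, we write $A\in\K_\eta(g)$, or simply $A\in\K(g)$, if
\begin{equation}\label{K}
P_\eta(A\cup B)\le P_\eta(B)+\int_{A\setminus B}g\eta\qquad\text{for every }B .
\end{equation}
By submodularity it is enough to check this for $B\subset A$. For $\eps>0$, let
\[
A^\eps=\{x:\ |A\cap\W_\eps(x)|>0\}.
\]
If $A$ is open, then $A^\eps=A+\W_\eps$.

\begin{lemma}\label{stab}
\begin{enumerate}
\item[(a)] If $A\in\K(g)$ and $A'\in\K(g')$, then $A\cup A'\in\K(g\chi_A+g'\chi_{A'\setminus A})$. A bounded countable union of sets in $\K(g)$ belongs to $\K(g)$.
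\item[(b)] If $\theta$ is a weight and $A\in\K_\eta(g)$, then $A\in\K_{\theta\eta}(g+F(\nabla\log\theta))$. In particular, $\W_r(y)\in\K_\eta(N/r+\beta)$.
\item[(c)] If $A\in\K(\mu)$ with $\mu$ constant, then $A^\eps\in\K(\mu+\eps\kappa+C\eps^2)$ with $C=C(\eta)$, and
\begin{equation}\label{vol}
|A^\eps|_\eta=|A|_\eta+\int_0^\eps P_\eta(A^s)\,ds .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{K} to $A'$ with test set $A\cup B$, and then to $A$ with test set $B$. For countable unions, iterate and use lower semicontinuity.

(b) Let $B\subset A$, $c\ge\max\theta$ and $\varphi=(c-\theta)\chi_A+\theta\chi_B$. Applying \eqref{K} to the superlevel sets of $\varphi$, which lie in $A$, we get
\[
cP_\eta(A)\le\int\eta\,dF(D\varphi)+\int_{A\setminus B}g\theta\eta .
\]
Since $D\varphi=(c-\theta)D\chi_A+\theta D\chi_B-\chi_{A\setminus B}\nabla\theta$, this yields
\[
P_{\theta\eta}(A)\le P_{\theta\eta}(B)+\int_{A\setminus B}\big(g\theta+F(\nabla\theta)\big)\eta ,
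\]
which is the first claim. The divergence theorem for the field $(x-y)/r$ shows that $\W_r(y)\in\K_1(N/r)$, and the second claim follows.

(c) Let $y\in\W_\eps$. Then $A+y\in\K_{\eta(\cdot-y)}(\mu)$. By (b) with $\theta=\eta/\eta(\cdot-y)$, and Taylor's formula, $A+y\in\K_\eta(\mu+\eps\kappa+C\eps^2)$.

Let $Y$ be countable and dense in $\W_\eps$. The union of the sets $A+y$, $y\in Y$, is contained in $A^\eps$ up to a null set. Let $S$ be the rest of $A^\eps$. The continuous function $y\mapsto|S\cap(A+y)|$ vanishes on $Y$, hence on $\W_\eps$. Integrating it gives $\int_S|A\cap\W_\eps(x)|\,dx=0$, so $|S|=0$. Now the first claim follows from (a).

Let $\Sigma$ be the support of the measure $\chi_A\,dx$, and let $d$ be the $F^\circ$-distance to $\Sigma$. Then $A^\eps=\{d<\eps\}$, and $F(\nabla d)=1$ a.e.\ outside $\Sigma$. The coarea formula gives \eqref{vol} with $|\Sigma|_\eta$ in place of $|A|_\eta$. For $x\in\Sigma$, put $V(s)=|A\cap B_s(x)|>0$. Testing \eqref{K} with $A\setminus B_s(x)$ and using the isoperimetric inequality, we find $V^{1-1/N}\le C(V'+V)$ a.e. Hence $V(s)\ge cs^N$ for small $s$, and Lebesgue's density theorem gives $|\Sigma\setminus A|=0$.
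\end{proof}

\subsection{The excess and its moments}

For $\lambda\ge0$ and $k\ge2$, define
\begin{align*}
\E_\lambda(E)&=\sup_{A\subset E}\big\{P_\eta(E)-P_\eta(A)-\lambda|E\setminus A|_\eta\big\}\ \ge0,\\
M_k(E)&=k(k-1)\int_0^\infty\lambda^{k-2}\E_\lambda(E)\,d\lambda .
\end{align*}
By submodularity,
\begin{equation}\label{Eunion}
P_\eta(E\cup B)\le P_\eta(B)+\lambda|E\setminus B|_\eta+\E_\lambda(E)\qquad\text{for every }B .
\end{equation}
Thus $E\in\K(\lambda)$ if and only if $\E_\lambda(E)=0$. Moreover, directly from the definitions,
\begin{equation}\label{Mup}
E\in\K(g)\ \Longrightarrow\ \E_\lambda(E)\le\int_E(g-\lambda)_+\eta,\quad M_k(E)\le\int_Eg^k\eta .
\end{equation}

\begin{proposition}\label{dil}
Let $E\in\K(L)$ be open, with $L$ constant, and let $0<\eps\le1$. Then
\[
M_k(E^\eps)\le M_k(E)+2\eps M_{k+1}(E)+\eps\int_{E^\eps}(k\kappa)^{\frac{k+1}2}\eta+C\eps^2|E^\eps|_\eta ,
\]
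where $C$ depends only on $L$, $k$ and $\eta$.
\end{proposition}

\begin{proof}
For $\mu\ge0$, let $A_\mu$ minimize $P_\eta(A)-\mu|A|_\eta$ among the subsets of $E$. Then $A_\mu\in\K(\mu)$, $A_0=\emptyset$, and $A_\mu=E$ for $\mu>L$. For $\mu<\mu'$, compare $A_\mu$ with $A_\mu\cap A_{\mu'}$ and $A_{\mu'}$ with $A_\mu\cup A_{\mu'}$. Submodularity then gives $A_\mu\subset A_{\mu'}$.

The convex function $\lambda\mapsto\E_\lambda(E)$ vanishes for $\lambda\ge L$, and $-|E\setminus A_\lambda|_\eta$ is a subgradient at $\lambda$. Therefore
\[
\E_\lambda(E)=\int_\lambda^\infty|E\setminus A_\mu|_\eta\,d\mu,\qquad M_k(E)=k\int_0^\infty\mu^{k-1}|E\setminus A_\mu|_\eta\,d\mu .
\]
Take a partition $0=\mu_0<\dots<\mu_J=L+1$, and put
\[
S_j=A_{\mu_j}\setminus A_{\mu_{j-1}},\qquad S_j(\eps)=A_{\mu_j}^\eps\setminus A_{\mu_{j-1}}^\eps .
\]
Summation by parts shows that, as the mesh tends to zero,
\begin{equation}\label{riem}
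\sum_j\mu_j^k|S_j|_\eta\to M_k(E),\qquad\sum_j\mu_j^{k+1}|S_j|_\eta\to M_{k+1}(E).
\end{equation}

By Lemma \ref{stab}(c), for a.e.\ $s\in(0,\eps)$,
\[
\frac d{ds}|S_j(s)|_\eta=P_\eta(A^s_{\mu_j})-P_\eta(A^s_{\mu_{j-1}})\le(\mu_j+C\eps)|S_j(s)|_\eta .
\]
Consequently
\begin{equation}\label{shell}
|S_j(\eps)|_\eta\le(1+\eps\mu_j+C\eps^2)|S_j|_\eta .
\end{equation}
By Lemma \ref{stab}(a) and (c), we also have $E^\eps\in\K(g)$ with $g=\mu_j+\eps\kappa+C\eps^2$ on $S_j(\eps)$. On that set,
\[
g^k\le\mu_j^k+\eps k\kappa\mu_j^{k-1}+C\eps^2\le\mu_j^k+\eps\mu_j^{k+1}+\eps(k\kappa)^{\frac{k+1}2}+C\eps^2 ;
\]
for the last step, distinguish whether or not $k\kappa\le\mu_j^2$. Insert this into \eqref{Mup}, use \eqref{shell}, and let the mesh tend to zero using \eqref{riem}. None of the constants depends on the partition.
\end{proof}

\section{The interior estimate}\label{sec-est}

\subsection{A weighted inequality}

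\begin{theorem}\label{weighted}
Let $\Omega$ be regular with radius $r$, and let $v$ be its solution. Let $\eta$ be a weight which is constant in a neighbourhood of $\overline\Omega$. Then, for $q\ge4$,
\[
\int_{\Omega^e}F^q(\nabla v)\,e^{-4v}\eta\le\int_{\R^N}\Big[(4q\beta)^q+q(q\kappa)^{q/2}\Big]e^{-4v}\eta+q\Big(\frac Nr\Big)^q|\Omega|_\eta .
\]
\end{theorem}

\begin{proof}
In $\Omega^e$, put $H=F(\nabla v)$ and $h=H+\z\cdot\nabla\log\eta$. Then
\[
\divi(\eta\z)=h\eta,\qquad|h-H|\le\beta,\qquad H+\beta\le L:=N/r+\max\beta .
\]
For $t>0$, the set $E_t=\{v<t\}$ is a bounded open neighbourhood of $\overline\Omega$. By Theorem \ref{known}(a), $e^{-4v}$ is integrable on $\R^N$.

\smallskip
{\bf Step 1: Minimality of the sublevel sets.} We claim that, if a bounded set $B$ of finite perimeter contains a neighbourhood of $\overline\Omega$, then
\begin{equation}\label{calib}
P_\eta(E_t)\le P_\eta(B)+\int(\chi_{E_t}-\chi_B)\,h\eta .
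\end{equation}
Let $u_j=\min\{1,j(t-v)_+\}$, and let $w_i$ be mollifications of $\chi_B$. For large $i$ and $j$, the function $u_j-w_i$ has compact support in $\Omega^e$. Since $-\z\cdot\nabla u_j=F(\nabla u_j)$,
\[
\int(u_j-w_i)h\eta=-\int\eta\,\z\cdot\nabla(u_j-w_i)\ge\int\eta F(\nabla u_j)-\int\eta F(\nabla w_i).
\]
Letting $i\to\infty$ and then $j\to\infty$ proves \eqref{calib}.

\smallskip
{\bf Step 2: Comparison of excesses.} Let $G$ be a bounded set of finite perimeter containing a neighbourhood of $\overline\Omega$, and let $A\subset E_t$. Apply \eqref{calib} with $B=G\cup A$, and bound $P_\eta(G\cup A)$ by \eqref{Eunion}. Since
\[
|G\setminus A|_\eta-|E_t\setminus A|_\eta=|G\setminus E_t|_\eta-|E_t\setminus(G\cup A)|_\eta ,
\]
we get
\[
P_\eta(E_t)-P_\eta(A)-\lambda|E_t\setminus A|_\eta\le\E_\lambda(G)+\int_{E_t\setminus(G\cup A)}(h-\lambda)\eta-\int_{G\setminus E_t}(h-\lambda)\eta .
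\]
Taking the supremum over $A$,
\begin{equation}\label{basic}
\E_\lambda(E_t)\le\E_\lambda(G)+\int_{E_t\setminus G}(h-\lambda)_+\eta-\int_{G\setminus E_t}(h-\lambda)\eta .
\end{equation}
By Lemma \ref{stab}(a) and (b), $\Omega^\eps=\Omega+\W_\eps$ belongs to $\K(N/r+\beta)$. For small $\eps$ it is contained in $E_t$, so \eqref{basic} with $G=\Omega^\eps$ and $\lambda=L$ shows that $E_t\in\K(L)$. By Lemma \ref{stab}(c), $E_t^\eps\in\K(L+1)$ for all $t>0$ once $\eps$ is small.

\smallskip
{\bf Step 3: Integration in time.} Fix $\lambda\in[0,L+1]$, and put
\[
I_\lambda=\int_0^\infty4e^{-4t}\E_\lambda(E_t)\,dt,\qquad I_\lambda^\eps=\int_0^\infty4e^{-4t}\E_\lambda(E^\eps_t)\,dt .
\]
These integrals are finite by \eqref{Mup}. (The integrands are measurable because $\min_{A\subset E}\{P_\eta(A)-\lambda|A|_\eta\}$ is monotone in $E$.) We use \eqref{basic} with
\[
G=G_t:=\begin{cases}\Omega^\eps&\text{if }t\le\eps\lambda,\\ E_{t-\eps\lambda}^\eps&\text{if }t>\eps\lambda,\end{cases}
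\]
multiply by $4e^{-4t}$, and integrate over $t>0$. First,
\[
\int_0^\infty4e^{-4t}\E_\lambda(G_t)\,dt=e^{-4\eps\lambda}I^\eps_\lambda+(1-e^{-4\eps\lambda})\E_\lambda(\Omega^\eps).
\]

Next, let $v^\eps(x)=\inf_{\W_\eps(x)}v$ and $a_\eps=(v-v^\eps)/\eps$. By Lemma \ref{lip}, $0\le a_\eps\le\Lambda$, and $a_\eps\to H$ at every point where $v$ is differentiable. A point $x\notin\Omega^\eps$ lies in $G_t$ exactly when $t>v^\eps(x)+\eps\lambda$. At such a point,
\begin{align*}
\int_0^\infty4e^{-4t}\chi_{G_t\setminus E_t}\,dt&=4\eps e^{-4v}\big((a_\eps-\lambda)_++O(\eps)\big),\\
\int_0^\infty4e^{-4t}\chi_{E_t\setminus G_t}\,dt&=4\eps e^{-4v}\big((\lambda-a_\eps)_++O(\eps)\big).
\end{align*}
The points of $\Omega^\eps\setminus\Omega$ contribute $O(\eps|\Omega^\eps\setminus\Omega|)=o(\eps)$, since $v\le\Lambda\eps$ there. Now use dominated convergence, multiply by $e^{4\eps\lambda}$, and recall that $e^{4\eps\lambda}\ge1+4\eps\lambda$. The result is
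\begin{equation}\label{time}
(1+4\eps\lambda)I_\lambda+4\eps\int_{\Omega^e}\Psi_\lambda\,e^{-4v}\eta\le I_\lambda^\eps+4\eps\lambda\,\E_\lambda(\Omega^\eps)+o(\eps),
\end{equation}
uniformly in $\lambda\in[0,L+1]$, where
\[
\Psi_\lambda=(h-\lambda)(H-\lambda)_+-(h-\lambda)_+(\lambda-H)_+ .
\]

\smallskip
{\bf Step 4: Integration in $\lambda$.} Put
\[
\mathcal M_k=\int_0^\infty4e^{-4t}M_k(E_t)\,dt<\infty,\qquad\Psi=(q-1)(q-2)\int_0^\infty\lambda^{q-3}\Psi_\lambda\,d\lambda .
\]
Multiply \eqref{time} by $(q-1)(q-2)\lambda^{q-3}$ and integrate over $(0,L+1)$. The excesses and $\Psi_\lambda$ vanish for larger $\lambda$, so
\begin{multline*}
\mathcal M_{q-1}+4\eps\,\frac{q-2}q\,\mathcal M_q+4\eps\int_{\Omega^e}\Psi e^{-4v}\eta\\
\le\int_0^\infty4e^{-4t}M_{q-1}(E_t^\eps)\,dt+4\eps M_q(\Omega^\eps)+o(\eps).
\end{multline*}
By Proposition \ref{dil} with $k=q-1$, the integral on the right is at most
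\[
\mathcal M_{q-1}+2\eps\mathcal M_q+\eps\int(q\kappa)^{q/2}e^{-4v}\eta+o(\eps).
\]
Since $4(q-2)/q\ge2$, the terms $\mathcal M_{q-1}$ and $\mathcal M_q$ can be dropped from both sides. For small $\eps$ we have $\beta=0$ on $\Omega^\eps$, so $M_q(\Omega^\eps)\le(N/r)^q|\Omega^\eps|_\eta$ by \eqref{Mup}. Dividing by $4\eps$ and letting $\eps\to0$,
\begin{equation}\label{almost}
\int_{\Omega^e}\Psi e^{-4v}\eta\le\frac14\int(q\kappa)^{q/2}e^{-4v}\eta+\Big(\frac Nr\Big)^q|\Omega|_\eta .
\end{equation}

\smallskip
{\bf Step 5: A lower bound for $\Psi$.} Treating $\lambda<H$ and $\lambda\ge H$ separately and using $|h-H|\le\beta$, we find
\[
\Psi_\lambda\ge(H-\lambda)_+^2-\beta(H+\beta-\lambda)_+ .
\]
Hence $\Psi\ge\frac2qH^q-\beta(H+\beta)^{q-1}$. If $H\ge3q\beta$, then $\beta(H+\beta)^{q-1}\le\frac{e^{1/3}}{3q}H^q\le\frac1qH^q$. Otherwise $\beta(H+\beta)^{q-1}\le\frac1{4q}(4q\beta)^q$. In both cases
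\[
q\Psi\ge H^q-(4q\beta)^q ,
\]
and the theorem follows from \eqref{almost}.
\end{proof}

\subsection{Localization}

\begin{corollary}\label{local}
The solution $v$ of a regular set $\Omega$ satisfies \eqref{Lq} and \eqref{mod}, with $C=C(N)$, whenever $\W_{4\rho}(x_0)\subset\Omega^e$.
\end{corollary}

\begin{proof}
By translation and scaling, let $x_0=0$ and $\rho=1$. By H\"older's inequality we may assume $q\ge4$. Take $\zeta\in C_c^\infty(\W_2)$ with $0\le\zeta\le1$, $\zeta=1$ on $\W_1$, and $|\nabla\zeta|+|D^2\zeta|\le C$. For $0<\delta<1$, let $\eta=(\zeta+\delta)^q$. Then $\beta$ and $\kappa$ vanish outside $\W_2$, and
\[
\beta\le\frac{Cq}{\zeta+\delta},\qquad\kappa\le\frac{Cq}{(\zeta+\delta)^2},\qquad|\Omega|_\eta=\delta^q|\Omega| .
\]
Letting $\delta\to0$ in Theorem \ref{weighted} removes the only term that depends on $\Omega$:
\[
\int_{\W_1}F^q(\nabla v)e^{-4v}\le(Cq^2)^q\int_{\W_2}e^{-4v}.
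\]
Since $\osc_{\W_2}v\le C$ by Theorem \ref{known}(c), we obtain \eqref{Lq}.

The constant in Morrey's inequality on $\W_1$ is bounded in terms of $N$ for $q\ge2N$. Therefore $|v(x)-v(y)|\le Cq^2s^{1-N/q}$ for such $q$, and the choice $q=2N+\log(4/s)$ gives \eqref{mod}.
\end{proof}

\section{Existence for compact sets and convergence of Moser's scheme}\label{sec-exist}

This section proves Theorem \ref{main}.

\subsection{The least proper solution}

If $O$ is a smooth bounded open set and $r$ is small, then $O+\W_r$ is regular, because locally it is a union of translates of one Lipschitz subgraph. We can thus choose regular sets $\Omega_j\supset K$ with $\overline\Omega_{j+1}\subset\Omega_j$ and $\bigcap_j\Omega_j=K$. Let $v_j$ be their solutions and $\z_j$ the associated fields.

Each $v_j$ is continuous and vanishes on $\overline\Omega_j$. Lemma \ref{comp} in $\Omega_j^e$ therefore gives
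\begin{equation}\label{order}
v_j\le v_{j+1},\qquad v_j\le u\quad\text{for every proper solution $u$ outside }K .
\end{equation}
Comparison with the solution $0$ shows that $v_j=0$ on the bounded components of $K^e$.

Since $\divi(e^{-v_j}\z_j)=0$ in $\Omega_j^e$, the flux
\[
\Phi_j=-\int e^{-v_j}\z_j\cdot\nabla\varphi
\]
is the same for all compactly supported Lipschitz functions $\varphi$ equal to $1$ near $\overline\Omega_j$. Choose $\varphi=(e^T-e^{\max\{v_j,\eps\}})_+/(e^T-e^\eps)$ and let $\eps\to0$. This gives
\begin{equation}\label{flux}
\int_{\{v_j<T\}}F(\nabla v_j)=(e^T-1)\Phi_j\qquad\text{for }T>0 .
\end{equation}
For compact $K'$, let $\Capa(K')$ be the infimum of $\int F(\nabla\varphi)$ over the compactly supported Lipschitz functions with $\varphi\ge1$ near $K'$. It vanishes if and only if $\mathcal H^{N-1}(K')=0$ \cite[Section 5.6.3]{EG}. Using $\frac2T(T-v_j)_+$ as a competitor, we deduce from \eqref{flux} that
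\begin{equation}\label{cap}
\Capa(K')\le\tfrac2T(e^T-1)\Phi_j\qquad\text{if }K'\subset\{v_j<T/2\}.
\end{equation}

Suppose that $\mathcal H^{N-1}(K)=0$. Then $\limsup_j\Phi_j\le\Capa(K)=0$. If a proper solution existed, the $v_j$ would be uniformly bounded on a closed ball $K'\subset K^e$ by \eqref{order}. This contradicts \eqref{cap}.

Suppose now that $\mathcal H^{N-1}(K)>0$. By \eqref{cap} with $K'=K$, we have $\inf_j\Phi_j>0$. Take $R$ with $\overline\Omega_1\subset\W_R$, and a function $\varphi$ whose gradient is supported in $A=\overline\W_{2R}\setminus\W_R$. Then
\begin{equation}\label{fluxup}
\Phi_j\le C_R\,e^{-\min_Av_j}\le C_R .
\end{equation}
So $\min_Av_j$ is bounded. By Theorem \ref{known}(c) and a chain of Wulff shapes, the $v_j$ are locally uniformly bounded in the unbounded component of $K^e$. By Corollary \ref{local}, they increase locally uniformly in $K^e$ to a function $v_K$ which satisfies \eqref{Lq} and \eqref{mod}. Since $v_K\ge v_1$, it tends to $\infty$ at infinity.

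Along a subsequence, $\z_j\rightharpoonup\z$ and $F(\nabla v_j)\rightharpoonup H$ weakly in $L^2_{\rm loc}(K^e)$. Then $F^\circ(\z)\le1$ and $\divi\z=H$, while $F(\nabla v_K)\le H$ by convexity. Passing to the limit in $\divi(v_j\z_j)=(1+v_j)F(\nabla v_j)$ gives $\z\cdot\nabla v_K=H$. As $\z\cdot\nabla v_K\le F(\nabla v_K)$, we conclude that $H=F(\nabla v_K)$. So $v_K$ is a proper solution, and by \eqref{order} it is the least one. This proves the existence statement, (a) and (b).

\subsection{Lipschitz initial sets}

Let $K=\overline\Omega$ with $\Omega$ Lipschitz, and let $v$ be the solution in Theorem \ref{known}. Then $0\le v_K\le v$. By \eqref{flux} and \eqref{fluxup}, $v_K$ has bounded variation up to $\partial\Omega$. It therefore has zero trace there, and $v_K=v$ by uniqueness.

We next prove that $v_p\to v$ locally uniformly. Fix $B=B_{2\rho}(x_0)\Subset\Omega^e$ and $M$ such that $0\le v_p,v\le M$ on $B$ for $1<p<3/2$. Let $k\le M$, and let $\zeta\ge0$ be a cut-off function in $B$. Test the equation for $v_p$ with $w\zeta^p$ if $w=(v_p-k)_+$, and with $(e^w-1)\zeta^p$ if $w=(k-v_p)_+$. In both cases
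\[
\int\zeta^pF^p(\nabla w)\le p\,e^M\int\zeta^{p-1}F^{p-1}(\nabla w)\,wF(\nabla\zeta).
\]
Hence $\|\zeta\nabla w\|_p\le C\|w\nabla\zeta\|_p$ with $C=C(N,M)$. We run De Giorgi's iteration with the Sobolev inequality in $W^{1,1}$ applied to $(\zeta w)^p$, so that its constants do not depend on $p$. It gives
\[
\sup_{B_\rho(x_0)}w\le C\Big(\fint_Bw^p\Big)^{1/p}.
\]
Take $k=\sup_Bv$ in the first case and $k=\inf_Bv$ in the second. By Theorem \ref{known}(b), the right-hand side tends to $0$ as $p\searrow1$. Thus
\[
\limsup_{p\searrow1}\|v_p-v\|_{L^\infty(B_\rho(x_0))}\le\osc_Bv .
\]
Since $v$ is continuous, a covering argument proves (c). \qed

\subsection{Dependence on the initial set}

\begin{lemma}\label{mono}
Let $\mathcal H^{N-1}(K)>0$. If $K\subset K'$, then $v_{K'}\le v_K$ outside $K'$. If compact sets $K_i$ decrease to $K$, then $v_{K_i}\to v_K$ locally uniformly in $K^e$.
\end{lemma}

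\begin{proof}
The restriction of $v_K$ is a proper solution outside $K'$, which gives the first claim. For each $j$ we have $K_i\subset\Omega_j$ when $i$ is large. Then $v_j=v_{\overline\Omega_j}\le v_{K_i}\le v_K$ in $\Omega_j^e$, which gives the second.
\end{proof}

\section{A solution that is not Lipschitz}\label{sec-ex}

\subsection{Replacing a source by small Wulff shapes}

The first result holds for every norm.

\begin{proposition}\label{dust}
Let $U=\R^N\setminus\overline\W_R$. Let $\bar v:\R^N\to[0,T]$ be continuous, with $\bar v=0$ on $\W_R$ and $D=\{\bar v<T\}$ bounded. Assume that $\bar v$ is a solution in $U$ with source $\bar g\ge0$, and that $g=\bar g\chi_D$ is bounded and has compact support in $U$. Then there are finite unions $Z_k\subset U$ of disjoint closed Wulff shapes, contained in arbitrarily small neighbourhoods of $\spt g$ as $k\to\infty$, such that
\[
\min\{v_{\overline\W_R\cup Z_k},T\}\to\bar v\quad\text{locally uniformly in }U\setminus\spt g .
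\]
\end{proposition}

\begin{proof}
Consider a grid of cubes $Q$ of side $\delta$. At the centre of each cube with $\int_Qg>0$, place a closed Wulff shape of perimeter $\int_Qg$. Its radius is $O(\delta^{N/(N-1)})=o(\delta)$. Let $Z_\delta$ be the union of these shapes. For small $\delta$, the set $\overline\W_R\cup Z_\delta$ is the closure of a regular set. Let $v_\delta$ be its solution and $\z_\delta$ the associated field, both extended by zero.

\smallskip
{\bf Step 1: Compactness.} By Theorem \ref{known}(a), for some $R'$ independent of $\delta$,
\begin{equation}\label{bar}
(N-1)\log(F^\circ/R')\le v_\delta\le(N-1)\log(F^\circ/R)\quad\text{in }U .
\end{equation}
In $U$ we have
\[
\divi\z_\delta=F(\nabla v_\delta)+\gamma_\delta,\qquad\divi(e^{-v_\delta}\z_\delta)=\gamma_\delta ,
\]
where the measure $\gamma_\delta$ is the normal trace of $\z_\delta$ on $\partial Z_\delta$. By \eqref{pair}, $|\gamma_\delta|\le P(Z_\delta;\cdot)$, and the latter measures converge weakly-$*$ to $g\,dx$. Hence $v_\delta$ is bounded in $BV_{\rm loc}(U)$. Along a sequence $\delta\to0$, we get $v_\delta\to v$ a.e.\ and in $L^1_{\rm loc}$, while $\z_\delta\rightharpoonup\z$ and $\gamma_\delta\rightharpoonup\gamma\,dx$ weakly-$*$. The limits satisfy \eqref{bar} and
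\[
F^\circ(\z)\le1,\qquad|\gamma|\le g,\qquad\divi(e^{-v}\z)=\gamma .
\]

\smallskip
{\bf Step 2: The perimeter carried by the small shapes.} We claim that
\begin{equation}\label{liminf}
\divi\z\ge F(Dv)+(e^v-1)g+\gamma\quad\text{in }U .
\end{equation}
Fix $t>0$ with $|\{v=t\}|=0$, and let $E=\{v_\delta<t\}$. By Theorem \ref{known}(a), $E$ contains a Wulff shape of perimeter $e^t\int_Qg$ concentric with $Q$. We first show that
\begin{equation}\label{cell}
P(E;Q)\ge e^t\int_Qg-o(\delta^N)\qquad\text{if }|E\cap Q|\le|Q|/2 ,
\end{equation}
uniformly in $Q$. We may suppose $P(E;Q)\le e^t\int_Qg\le C\delta^N$. The relative isoperimetric inequality then gives $|E\cap Q|\le C\delta^{N^2/(N-1)}$. Let $\zeta\in C_c^1(Q)$, $0\le\zeta\le1$, equal $1$ on that Wulff shape, with $|\nabla\zeta|\le C/\delta$. By the coarea formula and the Wulff inequality,
\[
e^t\int_Qg\le\int dF(D(\zeta\chi_E))\le P(E;Q)+C\delta^{N+\frac1{N-1}},
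\]
which is \eqref{cell}.

Since $\chi_E\to\chi_{\{v<t\}}$ in $L^1_{\rm loc}$, so do its averages over the cubes. The cubes excluded in \eqref{cell} thus cover a part of $\{v>t\}\cap\spt g$ whose measure tends to zero. It follows that every local weak-$*$ limit of the measures $P(E;\cdot)$ dominates $e^tg\chi_{\{v>t\}}\,dx$. By lower semicontinuity it also dominates $P(\{v<t\};\cdot)$. These two measures are mutually singular, so it dominates their sum. The coarea formula and Fatou's lemma in $t$ now give, for $0\le\varphi\in C_c(U)$,
\[
\liminf_{\delta\to0}\int\varphi F(\nabla v_\delta)\ge\int\varphi\,dF(Dv)+\int\varphi\,(e^v-1)g .
\]
This proves \eqref{liminf}.

\smallskip
{\bf Step 3: The limit equation.} We argue as in Step 3 of the proof of \cite[Theorem 5.1]{CMS}. By \eqref{pair} and \eqref{liminf},
\begin{align*}
\gamma&=(e^{-v})^*\divi\z+(\z,De^{-v})\\
&\ge\big[(e^{-v})^*F(Dv)-F(De^{-v})\big]+(1-e^{-v})g+e^{-v}\gamma .
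\end{align*}
By the chain rule, the bracket is concentrated on the jump set of $v$, with density
\[
\Big(\tfrac12(e^{-v^+}+e^{-v^-})|v^+-v^-|-|e^{-v^+}-e^{-v^-}|\Big)F(\nu_v)>0 .
\]
Since $(1-e^{-v})(g-\gamma)\ge0$, all the inequalities used must be equalities. Therefore $v\in DBV_{\rm loc}(U)$, $\gamma=g$ a.e.\ on $\{v>0\}$, equality holds in \eqref{liminf}, and $(\z,De^{-v})=-F(De^{-v})$. By \eqref{chain}, $v$ is a solution in $U$ with source $\gamma$.

\smallskip
{\bf Step 4: Identification.} Lemma \ref{comp} with $(v_1,v_2)=(v,\bar v)$ gives $\bar v\le v$. Indeed $\bar g\ge g\ge|\gamma|$, $v\to\infty$ at infinity, and $\bar v$ is continuous and vanishes on $\partial U$.

Lemma \ref{comp} with $(v_1,v_2)=(\bar v,v)$ gives $\min\{v,T\}\le\bar v$. Indeed the set $\{\min\{v,T\}>\bar v\}$ lies in $D\cap\{v>0\}$, where $\gamma=\bar g\geq0$, and \eqref{bar} controls $v$ near $\partial U$.

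So $\min\{v,T\}=\bar v$. By Corollary \ref{local}, the convergence is locally uniform in $U\setminus\spt g$.
\end{proof}

\subsection{A planar flow with bounded forcing}

Write $\omega(s)=s\log(1/s)$.

\begin{lemma}\label{planar}
There is an absolute constant $c>0$ with the following property. Let $r_0\in[\frac14,\frac13]$, $a'=(0,r_0)\in\R^2$, and $0<\varsigma<\frac1{100}$. There is $\phi\in C_c(B_\varsigma(a'))\cap W^{1,2}(\R^2)$, smooth outside $a'$ and with $|\phi|<\varsigma$, such that $w(x')=|x'|+\phi(x')$ satisfies
\[
\nabla w\ne0,\qquad1\le\divi\frac{\nabla w}{|\nabla w|}-|\nabla w|\le4\qquad\text{in }B_\varsigma(a')\setminus\{a'\},
\]
and $w(0,r_0+s)-w(0,r_0)>c\,\omega(s)$ for all small $s>0$.
\end{lemma}

\begin{proof}
Write $x'=(x,r_0+y)$ and $k=1/r_0-1\in[2,3]$. Let $\eps\in(0,1)$ be small and $\tau_0$ large. Take a smooth $\Theta:\R\to[1,\infty)$ with
\[
\Theta=1\text{ on }(-\infty,\tau_0],\quad\Theta'=\eps\text{ on }[\tau_0+1,\infty),\quad0\le\Theta'\le\eps,\quad|\Theta''|\le2\eps .
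\]
For $(x,y)\ne0$, define $\tau=\tau(x,y)$ by
\[
G(\tau,x,y):=e^{2\tau}\big(y^2+\Theta(\tau)^2x^4\big)=1 .
\]
Since $G$ increases from $0$ to $\infty$ in $\tau$, with $G_\tau>0$, this function is well defined and smooth. Put $\lambda=\Theta(\tau)$ and
\[
\phi=(\lambda-1)y+\tfrac12\big(\lambda^2+k\lambda-1-k\big)x^2,\qquad\phi(0,0)=0 .
\]
Then $\phi=0$ where $\tau\le\tau_0$, and there the required inequality reads $1\le1/|x'|-1\le4$, which is true in $B_\varsigma(a')$.

On $\{\tau\ge\tau_0\}$, set $B=e^\tau$ and $A=\sqrt{\lambda B}$, so that $|x|\le1/A$ and $|y|\le1/B$. For large $\tau_0$ this set is compactly contained in $B_\varsigma(a')$, and on it $\lambda^3/B\le\eps^2$ and $|\phi|=O(\lambda/B)<\varsigma$. Here and below, $O(\cdot)$ involves absolute constants. On $\{G=1\}$ we have $2\le G_\tau\le4$. Every derivative of $G$ of order at most two, taken $i$ times in $x$ and $j$ times in $y$, is $O(A^iB^j)$. Implicit differentiation gives
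\[
\partial_x^i\partial_y^j\lambda=O(\eps A^iB^j),\qquad1\le i+j\le2 .
\]
As a polynomial in $(\lambda,x,y)$, the function $\phi$ satisfies
\[
\phi_\lambda=O(1/B),\quad\phi_{\lambda\lambda}=O(1/A^2),\quad\phi_{\lambda x}=O(\lambda/A),\quad\phi_{\lambda y}=1 .
\]
The gradient and the Hessian of $|x'|$ differ by $O(\eps)$ from $(0,1)$ and ${\rm diag}(1+k,0)$, and $\partial_x|x'|=O(1/A)$. The chain rule and $A^2=\lambda B$ now give
\begin{gather*}
w_x=O(\lambda^2/A),\qquad w_y=\lambda+O(\eps),\\
w_{xx}=\lambda(\lambda+k)+O(\eps\lambda),\qquad w_{xy}=O(\eps A),\qquad w_{yy}=O(\eps B).
\end{gather*}
In particular $w_x^2=O(\lambda^3/B)=O(\eps^2)$. Therefore $|\nabla w|=\lambda+O(\eps)$, and
\[
\divi\frac{\nabla w}{|\nabla w|}=\frac{w_{xx}w_y^2-2w_{xy}w_xw_y+w_{yy}w_x^2}{|\nabla w|^3}
=\frac{\lambda^3(\lambda+k)+O(\eps\lambda^3)}{\lambda^3+O(\eps\lambda^2)}=\lambda+k+O(\eps).
\]
The required inequality follows for a small absolute $\eps$.

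Since $\tau\le\frac12\log\frac1{y^2+x^4}$, the gradient of $w$ grows at most logarithmically, so $\phi\in W^{1,2}$. Finally, on $x=0$ we have $\tau=\log(1/|y|)$ and $w(0,r_0+y)-w(0,r_0)=\lambda y$. We can thus take $c=\eps/2$.
\end{proof}

\subsection{One step of the construction}

From now on $N\ge3$ and $F(\xi)=|\xi'|+|\xi''|$, so that $F^\circ(x)=\max\{|x'|,|x''|\}$. Fix
\[
R=\tfrac14,\qquad\ell=\tfrac1{10},\qquad x_*=(0,R,0)\in\R\times\R\times\R^{N-2}.
\]

\begin{lemma}\label{step}
Let $0<\varrho<\frac1{100}$. There are a finite union $Z$ of disjoint closed Wulff shapes, with
\[
Z\subset\{R+\varrho/2<F^\circ<R+4\varrho\}\cap\{|x''|>\ell/2\},
\]
and two points $a=(0,R+2\varrho,0)$ and $b=(0,R+2\varrho+s,0)$, with $0<s<\varrho$, such that $u=v_{\overline\W_R\cup Z}$ satisfies
\[
u>0\text{ on }\partial\W_{R+\varrho/4},\qquad u(a),\,u(b)<4N\varrho,\qquad u(b)-u(a)>c\,\omega(|b-a|).
\]
\end{lemma}

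\begin{proof}
Put $r_1=R+\varrho$, $t_1=(N-1)\log(r_1/R)$ and $T=t_1+2\varrho\le4N\varrho$. Take $\phi$ from Lemma \ref{planar} with $r_0=R+2\varrho$ and $\varsigma=\varrho/4$, and let
\[
w_1(x')=(|x'|-r_1)_++\phi(x').
\]
Define
\[
\bar v=\begin{cases}(N-1)\log^+(F^\circ/R)&\text{in }\W_{r_1},\\
\min\big\{t_1+w_1(x')+(|x''|-r_1)_+,\ T\big\}&\text{outside }\W_{r_1}.\end{cases}
\]
This function is continuous and belongs to $W^{1,2}_{\rm loc}$, and $D=\{\bar v<T\}\subset\W_{R+3\varrho}$.

In $\W_{r_1}\setminus\overline\W_R$ we use the field $\z=x/F^\circ(x)$. Outside $\W_{r_1}$ we use $\z=(\z',\z'')$, defined as follows. First,
\[
\z'=x'/r_1\ \text{ if }|x'|\le r_1,\qquad\z'=\nabla w_1/|\nabla w_1|\ \text{ if }|x'|>r_1 .
\]
Let $f(x')=|\nabla w_1|-\divi\z'$ on $\{|x'|>r_1,\ w_1<2\varrho\}$, and $f=0$ elsewhere. On that set $-4\le f\le-1$, by Lemma \ref{planar} and because $1/|x'|-1\in[1,4]$. Then put
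\[
\z''=\sigma(x',|x''|)\,\frac{x''}{|x''|},
\]
where $\sigma(x',t)=f(x')\,t/(N-2)$ for $t\le\ell$, $\sigma=1$ for $t\ge2\ell$, and $\sigma$ is affine in $t$ on $[\ell,2\ell]$.

Since $4\ell\le1$ and $2\ell<r_1$, we have $F^\circ(\z)\le1$ and $\z\cdot\nabla\bar v=F(\nabla\bar v)$. The normal component of $\z$ is continuous across $\partial\W_{r_1}$ and across $\{|x'|=r_1\}$. The bounded planar field $\z'$ has integrable divergence near $a'$, and no mass is created at that point. So $\divi\z$ is a locally integrable function. From $\divi\z''=\sigma_t+(N-3)\sigma/t$ and $f\le0$ we get
\[
\divi\z''=f\ \text{ for }|x''|<\ell,\qquad\divi\z''\ge f\ \text{ for }|x''|<2\ell,\qquad\divi\z''\ge0\ \text{ for }|x''|>2\ell .
\]

We claim that $e^{\bar v}\bar g:=\divi\z-F(\nabla\bar v)\ge0$. It vanishes in $\W_{r_1}\setminus\overline\W_R$. Outside $\W_{r_1}$, the cases are as follows.
\begin{itemize}
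\item If $|x'|<r_1$, then $\divi\z\ge2/r_1\geq1\ge F(\nabla\bar v)$.
\item If $|x'|>r_1$ and $w_1\ge2\varrho$, then $f=0$, $\nabla\bar v=0$ a.e., and $\divi\z\ge1/|x'|$.
\item If $|x'|>r_1$, $w_1<2\varrho$ and $|x''|<2\ell$, then $\divi\z\ge\divi\z'+f=|\nabla w_1|=F(\nabla\bar v)$, with equality for $|x''|<\ell$.
\item If $|x'|>r_1$, $w_1<2\varrho$ and $|x''|>2\ell$, then $\divi\z\ge|\nabla w_1|+1\ge F(\nabla\bar v)$.
\end{itemize}
In $D$, the unbounded term $|\nabla w_1|$ cancels between $\divi\z$ and $F(\nabla\bar v)$. Hence $g=\bar g\chi_D$ is bounded, and
\[
\spt g\subset\{R+\varrho\le F^\circ\le R+3\varrho\}\cap\{|x''|\ge\ell\}.
\]

By Lemma \ref{planar}, for small $s$ the function $\bar v$ satisfies $\bar v(a),\bar v(b)<T$ and $\bar v(b)-\bar v(a)>c\,\omega(s)$. It is also positive on $\partial\W_{R+\varrho/4}$. These are strict inequalities on a compact set disjoint from $\overline\W_R\cup\spt g$. We may therefore take $Z=Z_k$ from Proposition \ref{dust}, with $k$ large.
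\end{proof}

\subsection{Proof of Theorem \ref{counter}}

We choose $\varrho_j\searrow0$ inductively. Let $Z_j,a_j,b_j$ be given by Lemma \ref{step} for $\varrho=\varrho_j$, and put
\[
K_j=\overline\W_R\cup Z_1\cup\dots\cup Z_j,\qquad\Gamma_j=\partial\W_{R+\varrho_j/4}.
\]
The inductive hypothesis is
\begin{equation}\label{ind}
v_{K_j}>0\ \text{ on }\Gamma_j,\qquad v_{K_j}(b_j)-v_{K_j}(a_j)>c\,\omega(|b_j-a_j|).
\end{equation}
For $j=1$ and $\varrho_1=1/200$, this is Lemma \ref{step}.

Assume \eqref{ind}, and let $\theta=\frac12\min_{\Gamma_j}v_{K_j}$. By Lemma \ref{mono}, we can choose $\varrho_{j+1}<\min\{\varrho_j/16,\theta/(4N)\}$ so small that $K_j^+=K_j\cup\overline\W_{R+4\varrho_{j+1}}$ satisfies
\begin{equation}\label{keep}
v_{K_j^+}>\theta\ \text{ on }\Gamma_j,\qquad v_{K_j^+}(b_j)-v_{K_j}(a_j)>c\,\omega(|b_j-a_j|).
\end{equation}
Let $u=v_{\overline\W_R\cup Z_{j+1}}$. Since $\overline\W_R\cup Z_{j+1}\subset K_{j+1}\subset K_j^+$, we have $v_{K_{j+1}}\le u$, and $v_{K_{j+1}}>\theta$ on $\Gamma_j$. Both $u$ and $v_{K_{j+1}}$ are weak solutions in
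\[
U=\W_{R+\varrho_j/4}\setminus(\overline\W_R\cup Z_{j+1}),
\]
and $u$ vanishes continuously on $\partial U\setminus\Gamma_j$. Lemma \ref{comp} gives
\[
\min\{u,\theta\}\le v_{K_{j+1}}\le u\quad\text{in }U .
\]
The set $U$ contains $\Gamma_{j+1}$, $a_{j+1}$ and $b_{j+1}$, and $u<\theta$ at these two points. So \eqref{ind} for $j+1$ follows from Lemma \ref{step}.

The points $a_j,b_j$ converge to $x_*\in\partial\W_R$. To keep $x_*$ away from the initial set, we cut a groove into $\overline\W_R$. Let
\[
S=\overline\W_R\setminus\{|x'|>R/2,\ |x''|<\ell/2\},\qquad K=S\cup\bigcup_jZ_j .
\]
The $Z_j$ accumulate only on $\partial\W_R\cap\{|x''|\ge\ell/2\}\subset S$. Hence $K$ is compact, and $x_*\notin K$.

The function $(N-1)\log^+(F^\circ/R)$ is a proper solution outside $S$. To see this, use the field $x/F^\circ(x)$ outside $\W_R$, and in the groove the field
\[
\Big(\frac{x'}{|x'|},\ -\frac{x''}{(N-2)|x'|}\Big).
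\]
The latter is divergence free, satisfies $F^\circ(\z)\le1$, and has the same normal component as the former on $\{|x'|=R\}$.

Let $K_j'=S\cup Z_1\cup\dots\cup Z_j$. As a least solution, $v_{K'_j}$ lies below $(N-1)\log^+(F^\circ/R)$, and below the explicit solution starting from any of the Wulff shapes in $Z_1,\dots,Z_j$. So it tends to $0$ at $\partial K_j$, and Lemma \ref{comp} in $K_j^e$ gives $v_{K'_j}\le v_{K_j}$. Since $K'_j\subset K\subset K_j^+$, Lemma \ref{mono} yields
\[
v_{K_j^+}\le v_K\le v_{K_j}\quad\text{outside }K_j^+ .
\]
By \eqref{keep},
\[
v_K(b_j)-v_K(a_j)>c\,\omega(|b_j-a_j|)\qquad\text{for every }j,
\]
which is the first assertion of the theorem.

Finally, let $O_i$ be smooth bounded open sets whose closures decrease to $K$. By Lemma \ref{mono}, $v_{\overline O_i}\to v_K$ uniformly near $x_*$. If \eqref{grad} held for these solutions with a fixed constant, $v_K$ would be Lipschitz near $x_*$, which it is not. \qed

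\end{document}
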